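# Matrix Models and Holography: a Strong F-Theorem for Mass Deformations of 3d $\mathcal N=4$ Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the three-sphere free energy $\mathcal F$ of every good or ugly 3d $\mathcal N=4$ gauge theory is strictly convex in the real masses, for any gauge group and matter content, at finite rank. It follows that $\mathcal C=(1-r\partial_r)\mathcal F$ decreases strictly along every real mass flow and obeys a gradient formula. We determine its infrared limit. We also construct a monotone function joining the two fixed-point free energies whenever fundamental masses take a good unitary quiver to a good one. For balanced linear quivers we solve the planar limit at arbitrary length, with an error bound. For long quivers we show that $\mathcal C$ converges to the holographic central charge of Akhond, Legramandi, Nunez, Santilli and Schepers.

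## 1 Introduction

The sphere free energy $\mathcal F=-\ln\mathcal Z_{\mathbb S^3}$ measures the degrees of freedom of a three-dimensional CFT [1,2]. The inequality $\mathcal F_{\rm UV}\ge\mathcal F_{\rm IR}$ follows from properties of entanglement entropy, which also provide a monotone function along the Renormalisation Group (RG) flow [3,4]. That function can rarely be computed, so it is natural to look for one built from the partition function.

The record of this search is mixed. Candidates were proposed and tested on free fields and holographic models in [5], but they fail in flavoured ABJM theory [6]. The standard subtraction of local terms fails for a free massive scalar [7]. The recent work [8] finds an obstruction to all polynomial subtractions in a class of flows, and proves monotonicity for several Gaussian and large $N$ examples.

With supersymmetry, localisation reduces $\mathcal Z_{\mathbb S^3}$ to a matrix model [9]. Its second derivative in the real masses has a definite sign *at the fixed point*, by reflection positivity [10], but that argument does not extend along the flow.

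Akhond, Legramandi, Nunez, Santilli and Schepers [11] followed entire mass flows of balanced linear quivers in 5d and 3d, building on [12,13]. They evaluated the matrix model at its saddle point, sending first the ranks and then the length of the quiver to infinity. They then removed the heavy modes by restricting certain eigenvalue integrals to a mass-dependent range. The resulting effective free energy is monotone, and agrees with a holographic central charge $c_{hol}$ obtained from a Laplace problem. A more intrinsic derivation of this subtraction was left open.

In this paper we show that, in 3d, monotonicity requires neither large ranks, nor long quivers, nor a quiver at all. We also identify the intrinsic meaning of $c_{hol}$.

### 1.1 Main idea and organisation of the paper

On a sphere of radius $r$, the free energy depends on the masses through the products $mr$. Writing $m$ for these products, we study

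$$\mathcal C(m)=(1-r\partial_r)\mathcal F=\mathcal F-m^i\partial_i\mathcal F. \tag{1.1}$$

This operator is familiar from entanglement entropy [3,4] and boundary entropy [14]. Related operators and Legendre transforms were applied to the sphere in [5]. The supersymmetric counterterms that shift the real part of $\mathcal F$ are linear in $r$ [10,15], so $\mathcal C$ is scheme independent. The additional factor $1-\frac13 r\partial_r$ of [7,8] is not needed.

The function $\mathcal C$ is monotone if $\mathcal F$ is convex. Our main observation is that, within one Weyl chamber, the action of the matrix model is convex *jointly* in the eigenvalues and the masses. A theorem of Prékopa then does the integral for us. Convexity of eigenvalue actions on a chamber is well known in random matrix theory, but we are not aware of its use for the F-theorem.

Section 2, Part I, treats arbitrary gauge theories at finite rank. Section 3, Part II, treats balanced linear quivers and holography. Section 4 contains our conclusions. Appendix A proves the error bound used in Part II, and Appendix B extends Part I to squashed spheres. Throughout, we take the localisation formula as the definition of $\mathcal F$.

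## 2 Part I: Finite rank

Subsection 2.1 sets up the matrix model and Subsection 2.2 proves convexity. Subsection 2.3 finds the infrared limit of $\mathcal C$. Subsection 2.4 treats flows to other vacua, and Subsection 2.5 specialises to unitary quivers.

The main results are the gradient formula (2.4), the infrared limit (2.9), the interpolation (2.11), and the finite rank version (2.13) of the F-theorem of [11].

### 2.1 Sphere partition functions

Let the gauge group be compact and connected, of rank $n$, with Cartan subalgebra $\mathfrak t$, roots $\alpha$ and open Weyl chamber $\mathfrak t_+$. The weights of the hypermultiplet scalars come in pairs $\pm w$ of linear functions of $(\sigma,m)$, where $\sigma\in\mathfrak t$. Sums over $w$ include one member of each pair, with multiplicity, so half-hypermultiplets are allowed. There are no Chern–Simons or Fayet–Iliopoulos (FI) terms.

With $\mathsf h(x)=\ln 2\cosh\pi x$ and $\mathsf v(x)=\ln|2\sinh\pi x|$, localisation gives [9]

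$$\mathcal Z(m)=\int_{\mathfrak t_+}d\sigma\,e^{-S(\sigma,m)},\qquad S=\sum_w\mathsf h\big(w(\sigma,m)\big)-2\sum_{\alpha>0}\mathsf v\big(\alpha(\sigma)\big). \tag{2.1}$$

Since $\mathsf h(x)\ge\pi|x|\ge\mathsf v(x)$, we have

$$S\ge2\pi\Delta,\qquad \Delta(\sigma,m)=\frac12\sum_w|w(\sigma,m)|-\sum_{\alpha>0}|\alpha(\sigma)|. \tag{2.2}$$

We make two assumptions.

1. The theory is good or ugly [16], meaning $\Delta(\sigma,0)>0$ for $\sigma\ne0$.
2. No non-zero $(\sigma,m)$ is annihilated by all roots and weights. This only discards masses that can be absorbed in a shift of $\sigma$.

By the first assumption the integral converges. It is smooth in $m$ because all derivatives of $\mathsf h$ are bounded. The integrand is Weyl invariant, so the integral can be extended to all of $\mathfrak t$. The change of variables $\sigma\to-\sigma$ then shows that $\mathcal F$ is even in $m$.

### 2.2 Convexity and the gradient formula

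We use Prékopa's theorem [17, Theorem 6]: if $U(x,y)$ is convex on $\mathbb R^a\times\mathbb R^b$, with the value $+\infty$ allowed, then $-\ln\int dx\,e^{-U(x,y)}$ is convex in $y$.

The second variation of $S$ along a direction $(\delta,u)$ is

$$\pi^2\sum_w\frac{w(\delta,u)^2}{\cosh^2\pi w(\sigma,m)}+2\pi^2\sum_{\alpha>0}\frac{\alpha(\delta)^2}{\sinh^2\pi\alpha(\sigma)}. \tag{2.3}$$

By the second assumption, it is positive definite for all $\sigma\in\mathfrak t_+$ and all $m$. The vector multiplets contribute with the same sign as the hypermultiplets. Their singularities lie on the walls of the chamber, which is a convex set. Setting $S=+\infty$ outside $\mathfrak t_+$, we conclude that $\mathcal F(m)$ is convex.

We now show that the Hessian $g_{ij}=\partial_i\partial_j\mathcal F$ is strictly positive. Fix $m$ and $u\neq0$. Take a smooth function $\chi\ge0$, not identically zero, with compact support in $\mathfrak t_+$. On $\operatorname{supp}\chi\times[-1,1]$, the Hessian of $S(\sigma,m+su)$ in $(\sigma,s)$ has a positive lower bound. Hence, for small $\epsilon>0$,

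$$S(\sigma,m+su)-\tfrac{\epsilon}{2}\chi(\sigma)s^2$$

is still convex on $\mathfrak t_+\times(-1,1)$. Its free energy is

$$\mathcal F(m+su)-\tfrac\epsilon2\langle\chi\rangle s^2+O(s^3),$$

where the average is taken in (2.1). Prékopa's theorem gives $g(u,u)\ge\epsilon\langle\chi\rangle>0$.

The beta functions of the masses are $\beta^i=r\partial_rm^i=m^i$. Differentiating (1.1), we obtain the first result.

*For every theory of Subsection 2.1, the metric $g_{ij}(m)$ is positive definite at every $m$, and*

$$\boxed{\ \partial_i\mathcal C=-g_{ij}\beta^j,\qquad r\frac{d\mathcal C}{dr}=-g_{ij}m^im^j<0\quad\text{for }m\ne0.\ } \tag{2.4}$$

In particular, $\mathcal C(0)=\mathcal F_{\rm UV}$ and $\mathcal C$ is stationary there. At $m=0$ the metric is proportional to the matrix of flavour central charges [10].

### 2.3 The infrared end of the flow

Consider the flow $tm$ with $t\to\infty$. The fact that a point of the Coulomb branch dominates this limit was used in [18] and studied for SQCD in [19,11]. We give a general treatment.

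Call $p=(\sigma_*,m)$, with $\sigma_*\in\overline{\mathfrak t_+}$, a *vacuum*. A root or weight is *light* if it vanishes at $p$, and *heavy* otherwise. We choose the signs of the heavy weights so that $w(p)>0$.

The light fields define a massless theory $\mathcal T_p$, whose gauge group is the centraliser of $\sigma_*$. Denote its action, chamber and function (2.2) by $S_p$, $\mathfrak t_{p,+}$ and $\Delta_p$. Define

$$\ell(\delta)=\frac12\sum_{\text{heavy }w}w(\delta,0)-\sum_{\text{heavy }\alpha>0}\alpha(\delta),\qquad 
\mathcal Z_p[\lambda]=\int_{\mathfrak t_{p,+}}d\delta\,e^{-S_p(\delta)-2\pi\lambda(\delta)}, \tag{2.5}$$

where $\lambda$ is a linear function. The Weyl group of $\mathcal T_p$ fixes $p$ and therefore preserves $\ell$. Thus $\ell$ is an imaginary FI term induced by the heavy fields, as found in examples in [19,11]. The free energy of the infrared SCFT is $\mathcal F_p=-\ln\mathcal Z_p[0]$.

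Substitute $\sigma=t\sigma_*+\delta$ in (2.1), and factor the growing exponential out of each heavy one-loop determinant. This gives the exact identity

$$\mathcal Z(tm)=e^{-2\pi t\Delta(p)}\int_{\mathfrak t_{p,+}}d\delta\,e^{-S_p(\delta)-2\pi\ell(\delta)}\,H_t(\delta), \tag{2.6}$$

$$H_t(\delta)=\frac{\prod_{\text{heavy }\alpha>0}\big(1-e^{-2\pi[\alpha(\delta)+t\alpha(\sigma_*)]}\big)_+^2}{\prod_{\text{heavy }w}\big(1+e^{-2\pi[w(\delta,0)+tw(p)]}\big)}. \tag{2.7}$$

Here $x_+=\max(x,0)$ enforces the remaining walls of $\mathfrak t_+$.

The factor $H_t$ increases to $1$ as $t\to\infty$. By monotone convergence, the convex function $\psi(t)=\mathcal F(tm)-2\pi t\Delta(p)$ decreases to $-\ln\mathcal Z_p[\ell]$. Moreover, $\mathcal C(tm)=\psi-t\psi'$.

For any convex, non-increasing function $\psi$,

$$\psi'(t)\to0\quad\Longrightarrow\quad\lim_{t\to\infty}(\psi-t\psi')=\lim_{t\to\infty}\psi. \tag{2.8}$$

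Indeed, $\psi-t\psi'\ge\psi$. Conversely, convexity gives $\psi(t_0)\ge\psi(t)-t\psi'(t)+t_0\psi'(t)$, and we let $t\to\infty$ and then $t_0\to\infty$.

Now let $\sigma_*$ minimise $\Delta(\cdot,m)$. Using (2.2) and rescaling $\sigma\to t\sigma$, we find for $t\ge1$

$$e^{-\psi(t)}\le t^n\int_{\mathfrak t_+}d\sigma\,e^{-2\pi[\Delta(\sigma,m)-\Delta(p)]}.$$

Hence $\psi$ falls at most logarithmically, so $\psi'\to0$. We conclude that *if $\sigma_*$ minimises $\Delta(\cdot,m)$ on $\overline{\mathfrak t_+}$, then*

$$\lim_{t\to\infty}\mathcal C(tm)=-\ln\mathcal Z_p[\ell]. \tag{2.9}$$

For small $\delta\in\overline{\mathfrak t_{p,+}}$ we have $\Delta(\sigma_*+\delta,m)-\Delta(p)=\Delta_p(\delta)+\ell(\delta)$. If the minimiser is unique, this is positive for $\delta\neq0$, and the limit (2.9) is finite. When $\ell=0$, the limit is exactly $\mathcal F_p$.

### 2.4 Flows to other vacua

In flat space one may choose any vacuum, including those that do not dominate the sphere integral or have $\ell\neq0$. To reach them we introduce an auxiliary parameter and maximise over it along the flow, in the spirit of [20].

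Let $p$ be a vacuum with at least one heavy field. Assume that $\mathcal T_p$ is good or ugly, and that $\langle\ell\rangle_0\ge0$, where $\langle\cdot\rangle_0$ is the average over $\mathfrak t_+$ in the massless UV theory. Define

$$\hat{\mathcal F}(t)=\max_{0\le s\le1}\left\{-\ln\int_{\mathfrak t_+}d\sigma\,e^{-S(\sigma,tm)+2\pi s\,\ell(\sigma-t\sigma_*)}\right\},\qquad\hat{\mathcal C}=\hat{\mathcal F}-t\hat{\mathcal F}', \tag{2.10}$$

where the prime is the right derivative. For $\ell=0$ this reduces to $\mathcal C$.

*Under these assumptions, $\hat{\mathcal C}$ is non-increasing on $t\ge0$, and*

$$\hat{\mathcal C}(0)=\mathcal F_{\rm UV}\ >\ \mathcal F_p=\lim_{t\to\infty}\hat{\mathcal C}(t). \tag{2.11}$$

To prove this, use (2.6) to write the expression in braces as $2\pi t\Delta(p)-\ln y(s,t)$, with

$$y(s,t)=\int_{\mathfrak t_{p,+}}d\delta\,e^{-S_p-2\pi(1-s)\ell}H_t .$$

This integral is finite at $s=0$ by (2.6), and at $s=1$ because $y(1,t)\le\mathcal Z_p[0]$. The sum of these two integrands dominates all the intermediate ones, so $y$ is finite and continuous on $0\le s\le1$. There are three steps.

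- *Monotonicity.* The extra exponent in (2.10) is linear in $(\sigma,t)$. By Prékopa's theorem, the expression in braces is convex in $t\in\mathbb R$ for each $s$. A maximum of convex functions is convex, so $\hat{\mathcal C}$ is non-increasing.

- *UV value.* Jensen's inequality gives $y(s,0)=\mathcal Z(0)\langle e^{2\pi s\ell}\rangle_0\ge\mathcal Z(0)$, with equality at $s=0$. Hence $\hat{\mathcal C}(0)=\mathcal F_{\rm UV}$. Since $H_0<1$, we also get $\mathcal Z(0)\le y(1,0)<\mathcal Z_p[0]$, which is the strict inequality in (2.11).

- *IR value.* As $t\to\infty$, $y(s,t)$ increases to $\mathcal Z_p[(1-s)\ell]$. This limit is at least $\mathcal Z_p[0]$, as one sees by extending the integral to $\mathfrak t$ and averaging over $\delta\to-\delta$. For any $y_0<\mathcal Z_p[0]$, the open sets $\{s:y(s,t)>y_0\}$ thus grow to cover $[0,1]$, and by compactness one of them covers it. Together with $y(1,t)\le\mathcal Z_p[0]$, this gives $\min_sy(s,t)\to\mathcal Z_p[0]$. The convex function $\hat{\mathcal F}-2\pi t\Delta(p)$ therefore decreases to the finite value $\mathcal F_p$, and (2.8) applies.

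### 2.5 Unitary quivers

Consider a quiver with gauge groups $U(N_j)$ and $F_j$ fundamental flavours, on any graph without self-loops. Let $A$ be its adjacency matrix and $K=2-A$. We give arbitrary masses to the fundamentals.

Let $x_I$ be the distinct values taken by the masses and by the eigenvalues of $\sigma_*$. At node $j$, let $N_j^I$ eigenvalues and $F^I_j$ masses be equal to $x_I$. Then $\mathcal T_p$ is the product of the quivers $\mathcal Q_I$ with these ranks. Set $e^I=F^I-KN^I$. Counting heavy fields, the coefficient in $\ell$ of an eigenvalue of node $j$ located at $x_I$ is

$$\frac12\sum_{J\ne I}\operatorname{sgn}(x_I-x_J)\,e_j^J. \tag{2.12}$$

Suppose that the $\mathcal Q_I$ are good, meaning that all their monopole operators have dimension at least $1$. Then $e^I_j\ge0$. This is automatic if $N^I_j=0$, and otherwise it follows because a unit flux at node $j$ has dimension $1+e^I_j/2$.

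Consequently, (2.12) is non-decreasing in $x_I$. On the chamber, the coefficients of $\ell$ at each node are ordered like the eigenvalues. By Chebyshev's sum inequality, $\ell(\sigma)$ is bounded below by a linear combination of the traces $\operatorname{tr}\sigma_j$. These have zero average, by the symmetry $\sigma\to-\sigma$, so $\langle\ell\rangle_0\ge0$.

*Thus (2.11) holds for every such flow between good unitary quivers, in every vacuum.*

The flows of [11] are a special case. There, $\mathcal Q$ is a balanced linear quiver, $F=KN$. Its flavours are split into two or more groups $F^I$ with distinct masses, such that the ranks $N^I=K^{-1}F^I$ are integers. Each $\mathcal Q_I$ is then balanced, hence good, and $\ell=0$.

This vacuum is a strict local minimum of $\Delta(\cdot,m)$. It is the unique global minimum, because $\Delta(\cdot,m)$ is convex on the chamber. This confirms the splitting of ranks proposed in [11]. From (2.4) and (2.9), *for all ranks and all lengths,*

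$$\mathcal C(tm)\ \text{ decreases strictly from }\ \mathcal F[\mathcal Q]\ \text{ to }\ \sum_I\mathcal F[\mathcal Q_I]. \tag{2.13}$$

## 3 Part II: Long quivers and holography

We now compute $\mathcal C$ for balanced linear quivers. Subsection 3.1 solves the planar limit at arbitrary length, and Subsection 3.2 takes the long quiver limit. Subsection 3.3 establishes the holographic match. Subsection 3.4 comments on five dimensions.

The main results are the planar free energy (3.5), its error bound (3.6), and the match (3.10). The letter $c$ denotes positive absolute constants.

### 3.1 The planar limit at arbitrary length

The quiver has nodes $j=1,\dots,P-1$, and $F=KN$. There are $M=\sum_jF_j\ge2$ flavours. The flavour $f$ is attached to node $j_f$ and has mass $m_f$, with $|m_f|\le L$. The masses are otherwise arbitrary.

We solve the model by Fourier transform, a method standard for quiver matrix models (see [21] for the four-dimensional case). Single-node 3d models with masses were solved in [22,19]. For $|s|<\frac12$,

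$$\ln|2\cosh\pi(x+is)|=\int_0^\infty d\omega\left[\frac2{\omega^2}-\frac{\cos(\omega x)\cosh(s\omega)}{\omega\sinh(\omega/2)}\right]. \tag{3.1}$$

Indeed, the second derivatives of the two sides agree by the Fourier transform of $\operatorname{sech}^2$. Both sides also differ from $\pi|x|$ by a term that vanishes at infinity.

The choice $s=0$ gives $\mathsf h$. The choice $s=\frac12-\epsilon$, with $0<\epsilon\le\frac12$, gives the regulated vector multiplet kernel

$$\mathsf v_\epsilon(x)=\tfrac12\ln(4\sinh^2\pi x+4\sin^2\pi\epsilon)\ \ge\ \mathsf v(x).$$

For measures $\rho_j$ of total mass $N_j$ and finite first moment, define

$$E_\epsilon[\rho]=-\sum_j\iint\mathsf v_\epsilon(x-y)\,d\rho_jd\rho_j+\sum_j\iint\mathsf h(x-y)\,d\rho_jd\rho_{j+1}+\sum_f\int\mathsf h(x-m_f)\,d\rho_{j_f}.$$

Let $\hat\rho_j(\omega)=\int e^{i\omega x}d\rho_j$ and $\hat\varphi_j(\omega)=\sum_{f:j_f=j}e^{i\omega m_f}$. Inserting (3.1) and using $F=KN$, we find

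$$E_\epsilon[\rho]=\int_0^\infty d\omega\left[\frac{F\cdot K^{-1}F}{\omega^2}+\frac{\frac12\hat\rho^\dagger\,G\big((1-2\epsilon)\omega\big)^{-1}\hat\rho-\operatorname{Re}\hat\rho^\dagger\hat\varphi}{\omega\sinh(\omega/2)}\right]. \tag{3.2}$$

Here $G(\omega)=\big(2\cosh\frac\omega2-A\big)^{-1}$ is a positive definite symmetric matrix. For $j\le l$, its entries are

$$G_{jl}(\omega)=\frac{[j]\,[P-l]}{[P]},\qquad[j]=\frac{\sinh(j\omega/2)}{\sinh(\omega/2)}.$$

At $\epsilon=0$, the integrand of (3.2) is minimised by $\hat\rho=G\hat\varphi$. This has the correct normalisation $\hat\rho(0)=K^{-1}F=N$ precisely because the quiver is balanced. The minimum is a sum over pairs of flavours, with the interaction

$$\Phi_{jl}(x)=\int_0^\infty d\omega\left[\frac{2K^{-1}_{jl}}{\omega^2}-\frac{\cos(\omega x)\,G_{jl}(\omega)}{\omega\sinh(\omega/2)}\right]. \tag{3.3}$$

To evaluate it, write $G_{jl}/\sinh\frac\omega2=[j][P-l]/\sinh\frac{P\omega}2$ and expand $[j]=\sum_{a=1}^je^{\omega(a-\frac{j+1}2)}$. Each term is a rescaled copy of (3.1). Therefore, for $j\le l$,

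$$\Phi_{jl}(x)=\Phi_{lj}(x)=\sum_{a=1}^{j}\sum_{b=1}^{P-l}\ln\left|2\cosh\frac\pi P\Big(x+i\big(a+b-1-\tfrac{j+P-l}2\big)\Big)\right|. \tag{3.4}$$

The planar free energy is thus a finite sum of elementary functions:

$$\mathcal F_{\rm pl}(m)=\frac12\sum_{f,f'}\Phi_{j_fj_{f'}}(m_f-m_{f'}). \tag{3.5}$$

In Appendix A we prove that, *for every balanced linear quiver and all masses,*

$$|\mathcal F-\mathcal F_{\rm pl}|\le c\,MP^2\left(\ln(MP)+\frac LP\right). \tag{3.6}$$

At fixed $P$ and $L$, the leading term is of order $M^2$ and the error is $O(M\ln M)$. For example, SQCD has $P=2$, and $\mathcal F_{\rm pl}=\frac12\sum_{f,f'}\ln2\cosh\frac\pi2(m_f-m_{f'})$.

### 3.2 Long quiver limit

Set $z=j/P\le z'=l/P$ and $\omega=u/P$. With $B(\omega)=(\omega/2)/\sinh(\omega/2)$, equation (3.3) becomes

$$\Phi_{jl}(x)=2P^2\int_0^\infty\frac{du}{u^2}\Big[\Gamma(0)-\cos(ux/P)\,\Gamma(u)\,B(u/P)^2\Big],$$

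$$\Gamma(u)=\frac{\sinh\frac{zu}2\,\sinh\frac{(1-z')u}2}{\frac u2\sinh\frac u2}=2\sum_{k\ge1}\frac{\sin\pi kz\,\sin\pi kz'}{\pi^2k^2+u^2/4}.$$

The function $\Gamma$ is the Dirichlet Green's function of $-\partial_z^2+u^2/4$ on $[0,1]$, so $0\le\Gamma(u)\le\Gamma(0)\le\frac14$. Replacing $B$ by $1$ therefore changes $\Phi_{jl}$ by at most

$$\frac P2\int_0^\infty\frac{1-B(\omega)^2}{\omega^2}\,d\omega=cP .$$

After this replacement, the $u$-integral gives

$$\frac{P^2}{\pi^2}\sum_{k\ge1}\frac{\sin\pi kz\,\sin\pi kz'}{k^3}\,(e^{-s}+s),\qquad s=\frac{2\pi k|x|}P .$$

Group the flavours by their masses $m_I$, and introduce the Fourier coefficients of the rank functions,

$$R_{I,k}=\frac{2P}{\pi^2k^2}\sum_jF^I_j\sin\frac{\pi kj}P .$$

The long quiver limit of (3.5) is then

$$\mathcal F_{\rm LQ}=\frac{\pi^2}8\sum_{I,J}\sum_{k\ge1}k\,R_{I,k}R_{J,k}\,(e^{-s}+s),\qquad s=\frac{2\pi k|m_I-m_J|}P. \tag{3.7}$$

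This is the saddle point formula of [11, Subsection 3.3]. Combined with (3.6), our derivation controls its error:

$$|\mathcal F-\mathcal F_{\rm LQ}|\le c\,\eta\,M^2P^2,\qquad\eta=\frac1P+\frac{\ln(MP)+L/P}M. \tag{3.8}$$

### 3.3 Holographic match

The supergravity problem of [11, Subsection 2.5] places the $I$-th rank function at position $2m_I$ along a strip bounded by two conducting planes. Its holographic central charge is

$$c_{hol}=\frac\pi{32}\sum_{I,J}\sum_{k\ge1}k\,R_{I,k}R_{J,k}\,(1+s)e^{-s}. \tag{3.9}$$

This is given in [11] for two rank functions. Since $c_{hol}$ is quadratic in the electrostatic potential, the general case follows by summing over pairs.

Now observe that

$$(1-s\partial_s)(e^{-s}+s)=(1+s)e^{-s}.$$

Hence $4\pi c_{hol}=(1-r\partial_r)\mathcal F_{\rm LQ}$. The heavy-mode contribution subtracted in [11] is exactly $r\partial_r\mathcal F_{\rm LQ}$.

To compare with the exact $\mathcal C$ we must differentiate the estimate (3.8), and convexity allows this. For $\frac12\le t\le2$, we have $|\partial_t^2\mathcal F_{\rm LQ}(tm)|\le cM^2P^2$, because

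$$\sum_k\frac{\mu^2e^{-\pi k\mu}}k=-\mu^2\ln(1-e^{-\pi\mu})$$

is bounded for $\mu>0$.

By convexity, $\partial_t\mathcal F(tm)$ at $t=1$ lies between the backward and forward difference quotients of any step $\tau\le\frac12$. Both quotients differ from $\partial_t\mathcal F_{\rm LQ}$ by at most $c(\eta/\tau+\tau)M^2P^2$. Taking $\tau=\sqrt\eta$, we find that *whenever $\eta\le\frac14$,*

$$\boxed{\ |\mathcal C-4\pi c_{hol}|\le c\,\sqrt\eta\;M^2P^2.\ } \tag{3.10}$$

Suppose that $L=O(P)$ and that a finite fraction of the flavours lies in the bulk of the quiver. Then $c_{hol}$ is of order $M^2P^2$. Indeed, its $k=1$ term is of this order, and every term is non-negative because $(1+|x|)e^{-|x|}$ is a positive definite kernel.

In this regime $\mathcal C/(4\pi c_{hol})\to1$ as $P\to\infty$ with $M/\ln P\to\infty$. The two limits need not be taken in sequence, and no heavy modes need to be identified.

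### 3.4 A remark on five dimensions

The same operator clarifies the 5d match, at the level of the saddle point formulae of [11], which we take as given in this subsection. Let $\mu_I$ be the scaled masses of [11] and $s=2\pi k|\mu_I-\mu_J|$. Those formulae read

$$\left\{\mathcal F_{5d},\ \tfrac{27\pi^6}4c_{hol}\right\}=\frac{27P^2}{32}\sum_{I,J,k}\frac{R_{I,k}R_{J,k}}k\left\{e^{-s}+s+\frac{s^3}6,\ \ (1+s)e^{-s}\right\}.$$

With $D=r\partial_r=s\partial_s$, it follows that

$$\left(1-\tfrac D3\right)(1-D)\,\mathcal F_{5d}=\tfrac{27\pi^6}4\left(1-\tfrac D3\right)c_{hol}. \tag{3.11}$$

This identity is unaffected by counterterms linear or cubic in $r$. It needs neither the heavy-mode subtraction nor the background Chern–Simons term used in [11].

## 4 Conclusions

In Part I we showed that the sphere free energy of any good or ugly 3d $\mathcal N=4$ gauge theory is strictly convex in the masses. This gives a gradient formula and a strictly decreasing, scheme-independent function along every real mass flow. In Part II we solved balanced linear quivers in the planar limit at any length. We showed that $c_{hol}$ is the long quiver limit of this same function, which answers in 3d the question left open in [11].

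The results have the following limitations.

- The restriction to vanishing real FI parameters cannot simply be dropped. For SQED with two flavours, $|\mathcal Z|=|\sin(\pi m\xi)/(2\sinh\pi m\,\sinh\pi\xi)|$ [23], which has zeros along the flow.
- The condition $\langle\ell\rangle_0\ge0$ can fail outside unitary quivers. The flow from $SU(2)$ with three flavours to $U(1)$ with three flavours has $\ell=-\sigma/2$. There (2.4) and (2.9) hold, but our proof of (2.11) does not apply.
- We have no finite rank statement in 5d.
- The ten-dimensional backgrounds of [11] remain singular at finite mass. Equation (3.10) explains what their central charge computes, but does not supply a regular solution.

## A Error bound for the planar free energy

We prove (3.6) by regularising the kernel for one inequality and using a trial measure for the other. Both are standard Coulomb gas techniques, see for instance [24].

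We use $0<K^{-1}_{jl}\le P/4$, which gives $N_j\le MP/4$ and $n\le MP^2/4$. From (3.4) we also have

$$\Phi_{jl}(x)\le\frac{P^2}4\left(\ln2+\frac{\pi|x|}P\right). \tag{A.1}$$

### A.1 Confinement of the eigenvalues

Let $\nu_j(x)$ and $\phi_j(x)$ count the eigenvalues and the masses at node $j$ that exceed $x$. Write each $|a-b|$ in (2.2) as the length of the set of points $x$ separating $a$ from $b$. Using $F=KN$, we get

$$2\Delta=\int dx\,\Big[(\nu-K^{-1}\phi)\cdot K(\nu-K^{-1}\phi)+\phi\cdot K^{-1}(F-\phi)\Big].$$

Both terms are non-negative. For $x>L$ the integrand is $\nu\cdot K\nu$, and for $x<-L$ it is $(N-\nu)\cdot K(N-\nu)$. The form $K$ is at least $2$ on non-zero integer vectors. Hence

$$S\ge2\pi\Delta\ge2\pi\big(\|\sigma\|_\infty-L\big). \tag{A.2}$$

### A.2 Lower bound on $\mathcal F$

Take $\epsilon=1/M$ and $\rho_j=\sum_a\delta_{\sigma_{j,a}}$. Since $\mathsf v\le\mathsf v_\epsilon$, adding and subtracting the diagonal terms gives

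$$S\ge E_\epsilon[\rho]+n\ln(2\sin\pi\epsilon)\ge E_\epsilon[\rho]-n\ln M .$$

Completing the square in (3.2) shows that $E_\epsilon[\rho]\ge E^*_\epsilon$. Here $E_\epsilon^*$ is (3.5) with $G(\omega)$ replaced by $G((1-2\epsilon)\omega)$ in (3.3).

The expansion

$$G(\omega)=\sum_{k\ge0}\frac{A^k}{(2\cosh\frac\omega2)^{k+1}} \tag{A.3}$$

shows that each entry of $G$ decreases for $\omega>0$. Using $\omega\sinh\frac\omega2\ge\omega^2/2$ and rescaling $\omega$, we find

$$\int_0^\infty d\omega\,\frac{G_{jl}((1-2\epsilon)\omega)-G_{jl}(\omega)}{\omega\sinh(\omega/2)}\le2\epsilon\int_0^\infty\frac{2\,d\omega}{\omega^2}\big[G_{jl}(0)-G_{jl}(\omega)\big]\le2\epsilon\,\Phi_{jl}(0).$$

By (A.1), it follows that $\mathcal F_{\rm pl}-E^*_\epsilon\le MP^2/4$. Thus, everywhere on the chamber,

$$S\ge S_0:=\mathcal F_{\rm pl}-\tfrac14MP^2(1+\ln M).$$

We apply this bound to a fraction $1-1/M$ of the action, and (A.2) to the rest:

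$$\mathcal Z\le e^{-(1-1/M)S_0}\int_{\mathbb R^n}d\sigma\,e^{-2\pi(\|\sigma\|_\infty-L)/M}\le e^{-(1-1/M)S_0}\,e^{2\pi L/M}\,(nM)^n .$$

Finally, $\mathcal F_{\rm pl}/M\le cMP^2(1+L/P)$ by (A.1). This proves the lower bound on $\mathcal F$ in (3.6).

### A.3 Upper bound on $\mathcal F$

The function $1/(2\cosh\frac\omega2)$ is the Fourier transform of $1/(2\cosh\pi x)$. By (A.3), $G_{jl}$ is therefore the transform of a positive even function $\gamma_{jl}$. This function is the convolution of $1/(2\cosh\pi x)$ with a positive measure of mass $2K^{-1}_{jl}$, so $\gamma_{jl}\le K^{-1}_{jl}$.

The series (A.3) still converges at $\omega=i\pi/P$, because $\|A\|=2\cos(\pi/P)$. It gives

$$\int dx\,e^{\pi x/P}\gamma_{jl}(x)=G_{jl}(i\pi/P)\le\frac1{\sin(\pi/2P)}\le P .$$

The saddle point densities $\rho_j(x)=\sum_f\gamma_{jj_f}(x-m_f)$ are thus positive, have mass $N_j$, and obey

$$\rho_j\le N_j,\qquad\int dx\,e^{\pi|x|/P}\rho_j\le2MP\,e^{\pi L/P}. \tag{A.4}$$

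Letting $\epsilon\to0$ in (3.2), by monotone convergence on both sides, gives $E_0[\rho]=\mathcal F_{\rm pl}$.

Cut the real line into $N_j$ consecutive intervals of unit $\rho_j$-mass, and let $\rho_{j,a}$ be the restrictions of $\rho_j$ to them. The product of all the $\rho_{j,a}$ is a probability density on the Weyl chamber. Jensen's inequality with this trial density gives

$$\mathcal F\le\mathcal F_{\rm pl}+\sum_{j,a}\iint\mathsf v(x-y)\,d\rho_{j,a}\,d\rho_{j,a}+\sum_j\int dx\,\rho_j\ln\rho_j . \tag{A.5}$$

The last sum is at most $n\ln(MP)$, by (A.4).

For the middle sum, fix $j$ and draw two independent points $x_a,y_a$ from each $\rho_{j,a}$. Let $X$ be the largest absolute value among all these points. The intervals are disjoint, so $\sum_a|x_a-y_a|\le2X$. By Jensen's inequality and (A.4),

$$\mathbb EX\le\frac P\pi\ln\left(2\int dx\,e^{\pi|x|/P}\rho_j\right)\le L+\frac P\pi\ln(4MP).$$

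Since $\mathsf v(x)\le\pi|x|$, each node contributes at most $2\pi L+2P\ln(4MP)$. Summing over the nodes completes the proof of (3.6).

## B Squashed spheres

On the ellipsoid $\mathbb S^3_b$, with $Q=b+1/b$ and the canonical R-charges, (2.1) holds with the kernels [25]

$$\mathsf v_b(x)=\tfrac12\ln\big(4\sinh\pi bx\,\sinh\tfrac{\pi x}b\big),\qquad
\mathsf h_b(x)=\int_0^\infty\frac{du}u\left[\frac Q{2u}-\frac{\sinh(Qu/2)\cos2xu}{\sinh bu\,\sinh(u/b)}\right].$$

Clearly $\mathsf v_b''<0$ for $x>0$. The addition formula for $\sinh(Qu/2)$ gives

$$\mathsf h_b''(x)=\int_0^\infty du\,\cos2xu\left[\frac u{\sinh\frac u{2b}\,\cosh\frac{bu}2}+\frac u{\sinh\frac{bu}2\,\cosh\frac u{2b}}\right].$$

Both $u/\sinh au$ and $1/\cosh au$ have positive Fourier transforms. Each term is therefore a convolution of positive functions, and $\mathsf h_b''>0$.

As $x\to+\infty$, both $\mathsf h_b-\pi Qx/2$ and $\mathsf v_b-\pi Qx/2$ tend to zero. For $\mathsf h_b$ this follows from the Riemann–Lebesgue lemma. By convexity and concavity, the first difference decreases to zero and the second increases to zero. This gives the analogue of (2.2) and the monotonicity of the factor $H_t$.

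Part I used only these properties, together with the evenness of the kernels and the bounded derivatives of $\mathsf h$, which $\mathsf h_b$ shares. Hence (2.4), (2.9), (2.11) and (2.13) hold for every $b>0$, with $2\pi$ replaced by $\pi Q$. In particular, these flows obey a one-parameter family of inequalities $\mathcal F_{\rm UV}(b)>\mathcal F_{\rm IR}(b)$, of which the usual F-theorem is the case $b=1$.
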